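\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Exact Ranges in the Characterizations of Besov and
Triebel-Lizorkin Spaces on Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every doubling metric measure space and every $s\in(0,1)$, we find all exponents $\sigma$ for which $L^\sigma$-means of oscillations or differences characterize the Besov and Triebel-Lizorkin spaces of smoothness $s$. The Triebel-Lizorkin range involves a second dimension of the measure, which disregards a Carleson family of balls, and it can be much larger than the range previously known. For Besov spaces we also prove endpoint characterizations by Orlicz means, under conditions that are necessary on Ahlfors regular spaces.
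\end{abstract}

\section{Introduction}

Throughout, $(\X,d)$ is a metric space carrying a regular Borel measure $\mu$ that is positive and finite on open balls and is {\it doubling}: for some $C_1\ge1$ and $n>0$,
\begin{equation}\label{doub}
\mu(B(x,\lambda r))\le C_1\lambda^n\mu(B(x,r))\qquad(x\in\X,\ r>0,\ \lambda>1).
\end{equation}
The infimum $n_\mu$ of all $n$ for which \eqref{doub} holds with some $C_1$ is the {\it upper regularity dimension} of $\mu$; see \cite{klv}.

By a {\it gauge} we mean an increasing homeomorphism $\Phi$ of $[0,\infty)$ such that $\Phi(1)=1$ and $\Phi(t)/t^\delta$ is nondecreasing for some $\delta>0$. Put
$$\|f\|_{\Phi,E}\equiv\inf\Big\{\lambda>0:\fint_E\Phi(|f|/\lambda)\,d\mu\le1\Big\}.$$
When $\Phi(t)=t^\sigma$ with $\sigma\in(0,\infty)$, we write $\sigma$ in place of $\Phi$. For $s>0$ and $\epsilon\in[0,s)$, we measure smoothness by
\begin{align*}
C^{s,\Phi}_t(u)(x)&\equiv t^{-s}\|u-u(x)\|_{\Phi,B(x,t)},\\
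A^{s,\sigma}_t(u)(x)&\equiv t^{-s}\|u-u_{B(x,t)}\|_{\sigma,B(x,t)},\\
I^{s,\Phi}_t(u)(x)&\equiv t^{-s}\inf_{c\in\R}\|u-c\|_{\Phi,B(x,t)},\\
S^{s,\epsilon,\Phi}_t(u)(x)&\equiv\sup_{0<r\le t}(r/t)^{s-\epsilon}I^{s,\Phi}_r(u)(x).
\end{align*}

\begin{defn}
Let $p,q\in(0,\infty]$, and let $\vec E=\{E_t\}_{t>0}$ be one of these four families. The spaces $\vec E\dot B_{p,q}(\X)$ and $\vec E\dot F_{p,q}(\X)$ consist of the measurable $u:\X\to\R$ (integrable on balls, in the case of $\vec A^{s,\sigma}$) for which, respectively,
$$\Big(\int_0^\infty\|E_t(u)\|_{L^p}^q\frac{dt}t\Big)^{1/q}\quad\text{and}\quad
\Big\|\Big(\int_0^\infty E_t(u)^q\frac{dt}t\Big)^{1/q}\Big\|_{L^p}$$
are finite. Suprema replace integrals for infinite exponents. When $q<p=\infty$, the second quantity is replaced by $\sup_{x,r}(\int_0^r\fint_{B(x,r)}E_t(u)^q\,d\mu\,dt/t)^{1/q}$. The {\it Besov space} of \cite{gks} is $\dot B^s_{p,q}(\X)\equiv\vec C^{s,p}\dot B_{p,q}(\X)$.
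\end{defn}

Gogatishvili, Koskela and Zhou \cite[Theorem 1.1]{gkz} proved that $\vec I^{s,\sigma}$ and $\vec S^{s,\epsilon,\sigma}$ characterize $\dot B^s_{p,q}(\X)$ for $\sigma<p_*(s)$, where $p_*(s)\equiv np/(n-sp)$ if $sp<n$ and $p_*(s)\equiv\infty$ otherwise. They proved the same for $\vec A^{s,\sigma}$ when also $p>n/(n+s)$, and for $\vec C^{s,\sigma}$ when $\sigma\le p$. Their counterexamples concerning $\sigma$ are on $\R^n$ and have $\sigma>p_*(s)$. Our first result decides every $\sigma$ on every space.

\begin{thm}\label{t1}
Let $s\in(0,1)$, $p,q\in(0,\infty]$, $\sigma\in(0,\infty)$ and $\epsilon\in[0,s)$.

(i) Let $\vec E$ be any of $\vec C^{s,\sigma}$, $\vec I^{s,\sigma}$, $\vec S^{s,\epsilon,\sigma}$. Then $\dot B^s_{p,q}(\X)=\vec E\dot B_{p,q}(\X)$ if and only if
\begin{equation}\label{condB}
s>n_\mu\Big(\frac1p-\frac1\sigma\Big).
\end{equation}

(ii) $\dot B^s_{p,q}(\X)=\vec A^{s,\sigma}\dot B_{p,q}(\X)$ if and only if \eqref{condB} holds with $\max\{\sigma,1\}$ in place of $\sigma$.

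\noindent The ``if'' parts hold for all $s\in(0,\infty)$.
\end{thm}

So for $s<1$ the critical power is never admissible. One can nevertheless go beyond all subcritical powers, and the second result says how far. We call $\X$ {\it Ahlfors $n$-regular} if it has more than one point and $\mu(B(x,r))\sim r^n$ for $0<r<\operatorname{diam}\X$.

\begin{thm}\label{t2}
Assume \eqref{doub}. Let $s\in(0,\infty)$, $p\in(0,n/s]$, $q\in(0,\infty]$ and $\epsilon\in[0,s)$. Let $\Phi$ be a gauge with $\Phi(t)/t^p$ nondecreasing, and set
$$\omega_N\equiv\frac{2^{N(n/p-s)}}{\Phi^{-1}(2^{Nn})},\qquad N\ge0.$$
Consider the condition
\begin{equation}\label{condO}
\begin{cases}
\sum_N\omega_N^{\min\{p,q\}}<\infty,&\text{if } sp<n \text{ or } \min\{p,q\}\le1;\\[2pt]
\sup_N N\omega_N<\infty,&\text{if } sp=n,\ p>1,\ 1<q<\infty;\\[2pt]
\sum_N N^{p-1}\omega_N^p<\infty,&\text{if } sp=n,\ p>1,\ q=\infty.
\end{cases}
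\end{equation}
Let $\vec E$ be any of $\vec C^{s,\Phi}$, $\vec I^{s,\Phi}$, $\vec S^{s,\epsilon,\Phi}$.

(i) If \eqref{condO} holds, then $\dot B^s_{p,q}(\X)=\vec E\dot B_{p,q}(\X)$.

(ii) If $s<1$ and $\X$ is Ahlfors $n$-regular, then \eqref{condO} is also necessary.
\end{thm}

For example, when $sp<n$, a gauge that behaves like $t^{p_*(s)}(\log t)^{-b}$ at infinity satisfies \eqref{condO} exactly when $b>p_*(s)/\min\{p,q\}$. When $sp=n$ and $p,q\in(1,\infty)$, the limiting growth is $e^{Ct}$.

The third result concerns the following spaces, introduced in \cite{kyz}.

\begin{defn}
Let $\mathbb D^s(u)$ be the set of sequences $\vec g=\{g_k\}_{k\in\Z}$ of nonnegative measurable functions such that, for $x,y$ outside a null set,
$$|u(x)-u(y)|\le d(x,y)^s[g_k(x)+g_k(y)]\quad\text{whenever }2^{-k-1}\le d(x,y)<2^{-k}.$$
The {\it Haj\l asz-Triebel-Lizorkin space} $\dot M^s_{p,q}(\X)$ is given by the quasi-seminorm $\inf_{\vec g\in\mathbb D^s(u)}\|\vec g\|_{L^p(\ell^q)}$. Here and below, when $q<p=\infty$, $\|\vec g\|_{L^p(\ell^q)}$ denotes the {\it Carleson norm} $\sup_{x,k}(\sum_{j\ge k}\fint_{B(x,2^{-k})}g_j^q\,d\mu)^{1/q}$.
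\end{defn}

The range obtained in \cite[Theorem 3.1]{gkz} is $\sigma<(\min\{p,q\})_*(s)$, and $\sigma<\min\{p,q\}$ for $\vec C^{s,\sigma}$. It turns out that $p$ and $q$ see two different dimensions.

\begin{defn}
A sequence $\{G_j\}_{j\in\Z}$ of measurable sets is {\it Carleson} if $\sum_{j\ge k}\mu(G_j\cap B(x,2^{-k}))\ls\mu(B(x,2^{-k}))$ uniformly in $x$ and $k$. Let $G_j(N,K)$ be the union of the balls $B(y,2^{-j})$ for which
$$\mu(B(y,2^{-j}))>K\mu(B(y,2^{-j-N})).$$
We denote by $m_\mu$ the infimum of all $m>0$ for which there is a constant $C$ such that $\{G_j(N,C2^{Nm})\}_{j\in\Z}$ is Carleson for each $N\ge1$. The Carleson constant may depend on $N$.
\end{defn}

Requiring these sets to be empty would give $n_\mu$. Hence $m_\mu\le n_\mu$.

\begin{thm}\label{t3}
Let $s\in(0,1)$, $p,q\in(0,\infty]$, $\sigma\in(0,\infty)$ and $\epsilon\in[0,s)$.

(i) Let $\vec E$ be any of $\vec C^{s,\sigma}$, $\vec I^{s,\sigma}$, $\vec S^{s,\epsilon,\sigma}$. Then $\dot M^s_{p,q}(\X)=\vec E\dot F_{p,q}(\X)$ if and only if
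\begin{equation}\label{condF}
s>n_\mu\Big(\frac1p-\frac1\sigma\Big)\quad\text{and}\quad s>m_\mu\Big(\frac1q-\frac1\sigma\Big).
\end{equation}

(ii) $\dot M^s_{p,q}(\X)=\vec A^{s,\sigma}\dot F_{p,q}(\X)$ if and only if \eqref{condF} holds with $\max\{\sigma,1\}$ in place of $\sigma$.

\noindent The ``if'' parts hold for all $s\in(0,\infty)$.
\end{thm}

Section 2 reduces all three theorems to the boundedness of one dyadic operator and proves Theorems \ref{t1} and \ref{t2}. Theorem \ref{t3} is proved in Section 3. Remarks \ref{r2} and \ref{r3} compare the results with earlier work. In Section 4 we show that $m_\mu$ equals the Euclidean dimension for every Muckenhoupt weight, while $n_\mu$ can be arbitrarily large. We also show there that the necessity statements fail at $s=1$.

As for notation, $A\ls B$ means $A\le CB$ with $C$ depending only on the space and the fixed parameters, and $A\sim B$ means $A\ls B\ls A$. As in \cite{gkz}, equality of spaces includes equivalence of their quasi-seminorms. We write $f_E=\fint_Ef\,d\mu$ for the mean of $f$ over $E$, and $t_+=\max\{t,0\}$.

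\section{Proofs of Theorem \ref{t1} and Theorem \ref{t2}}

Up to and including Lemma \ref{spec}, we treat both scales together. The pair $(Y,W)$ is either $(\ell^q(L^p),\dot B^s_{p,q}(\X))$ or $(L^p(\ell^q),\dot M^s_{p,q}(\X))$. Accordingly, $\|u\|_{\vec E}$ is the norm of $u$ in $\vec E\dot B_{p,q}(\X)$ or in $\vec E\dot F_{p,q}(\X)$. We use the following part of \cite[Theorems 1.1(ii), 1.2 and 3.1(ii)]{gkz}.

\begin{lem}\label{base}
If $s>0$ and $0<\delta<\min\{p,q\}$, then
$\|u\|_W\sim\inf_{\vec g\in\mathbb D^s(u)}\|\vec g\|_Y\sim\|u\|_{\vec I^{s,\delta}}$.
\end{lem}

We record four properties of $Y$, for sequences $f=\{f_k\}$ of nonnegative functions and a fixed $K\ge1$.

\begin{itemize}
\item[(Y1)] The norm is monotone and is continuous along increasing sequences. For finite $\rho\le\min\{p,q\}$, we have $\|(\sum_i(f^i)^\rho)^{1/\rho}\|_Y^\rho\le\sum_i\|f^i\|_Y^\rho$.
\item[(Y2)] If $\delta<\min\{p,q\}$, then $\|\{\|f_k\|_{\delta,B(\cdot,K2^{-k})}\}_k\|_Y\ls\|f\|_Y$. For $Y=\ell^q(L^p)$, it is enough that $\delta<p$.
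\item[(Y3)] $\|\{f_{k+N}\}_k\|_Y\le\|f\|_Y$ for $N\in\Z$, except for the Carleson norm with $N<0$. In that case, $\|\{f_{k+N}\}_k\|_Y^q\le\|f\|_Y^q+|N|\sup_k\|f_k\|^q_{L^\infty}$.
\item[(Y4)] If $E_t(u)\le f_k$ whenever $2^{-k-1}<t\le2^{-k}$, then $\|u\|_{\vec E}\ls\|f\|_Y$. If $f_k\le E_t(u)$ whenever $K2^{-k}\le t\le K2^{-k+1}$, then $\|f\|_Y\ls\|u\|_{\vec E}$.
\end{itemize}
Property (Y2) follows from the Hardy-Littlewood and Fefferman-Stein maximal theorems (see \cite{gly}), and for the Carleson norm from H\"older's inequality and Fubini's theorem. The others follow directly from the definitions and doubling.

Suppose that $\Phi(t)/t^\delta$ is nondecreasing. Then, for $K\ge1$,
\begin{equation}\label{gauge}
\fint_E\Phi(|f|/\lambda)\,d\mu\le K\quad\Longrightarrow\quad\|f\|_{\Phi,E}\le K^{1/\delta}\lambda.
\end{equation}
It follows that $\|\cdot\|_{\Phi,E}$ is a quasi-norm, uniformly in $E$, and that $\|f\|_{\Phi,E}\ls\max_i\|f\|_{\Phi,E_i}$ if $E\subset\bigcup_iE_i$ and $\sum_i\mu(E_i)\ls\mu(E)$. Moreover $\|1\|_{\Phi,E}=1$, and $\|f\|_{\delta,E}\ls\|f\|_{\Phi,E}$ because $t^\delta\le1+\Phi(t)$.

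By \cite[Theorem 2.2]{hk}, after repeating and renumbering generations, there are countable Borel partitions $\D_k$, $k\in\Z$, of $\X$ such that $\D_{k+1}$ refines $\D_k$ and
\begin{equation}\label{cubes}
B(z_Q,c_02^{-k})\subset Q\subset B(z_Q,2^{-k-1})\qquad(Q\in\D_k)
\end{equation}
for some points $z_Q$ and a constant $c_0>0$. Cubes of different generations count as different even if they agree as sets. For $x\in Q\in\D_k$, we have $Q\subset B(x,2^{-k})$ and $\mu(Q)\sim\mu(B(x,2^{-k}))$. A ball of radius comparable to $2^{-k}$ meets boundedly many cubes of $\D_k$.

For $R\in\D_k$ and $N\ge0$, let $\ch_N(R)\equiv\{Q\in\D_{k+N}:Q\subset R\}$. We write $Q\preceq R$ if $Q\in\ch_N(R)$ for some $N\ge0$. A {\it chain from $R$} is a finite sequence $R=R_0,\dots,R_N$ with $R_{j+1}\in\ch_1(R_j)$. Set
$$\Delta_N(R)\equiv\max_{Q\in\ch_N(R)}\frac{\mu(R)}{\mu(Q)},\qquad D_N\equiv\sup_R\Delta_N(R).$$
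Then \eqref{doub} is equivalent to $D_N\ls2^{Nn}$. Since $D_{N+M}\le D_ND_M$, we get $N^{-1}\log_2D_N\to n_\mu$.

A sequence $a=\{a_k\}$ is {\it adapted} if $a_k$ equals a constant $a_Q\ge0$ on each $Q\in\D_k$. Put $a_k^*(x)\equiv\sup_{B(x,2^{-k+1})}a_k$. Since $a_k^*(x)\ls\|a_k\|_{\delta,B(x,2^{-k+2})}$, (Y2) gives
\begin{equation}\label{star}
\|a^*\|_Y\ls\|a\|_Y.
\end{equation}
For the Carleson norm we also have
\begin{equation}\label{carl}
\|a\|_Y^q\sim\sup_P\frac1{\mu(P)}\sum_{Q\preceq P}a_Q^q\mu(Q)\ge\sup_Qa_Q^q.
\end{equation}
Define an operator $H_\Phi$ on adapted sequences by
$$\Sigma_ka\equiv\sum_{N\ge0}2^{-Ns}a_{k+N},\qquad (H_\Phi a)_R\equiv\|\Sigma_ka\|_{\Phi,R}\quad(R\in\D_k).$$
Boundedness and operator norms always refer to adapted sequences in $Y$.

\begin{lem}\label{suff}
Let $s>0$ and let $\Phi$ be a gauge. If $H_\Phi$ is bounded, then $\|u\|_{\vec E}\sim\|u\|_W$ for $\vec E=\vec C^{s,\Phi}$, $\vec I^{s,\Phi}$ and $\vec S^{s,\epsilon,\Phi}$.
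\end{lem}

\begin{proof}
Fix $\delta<\min\{1,p,q\}$ with $\Phi(t)/t^\delta$ nondecreasing. Since $I_t^{s,\delta}\ls I_t^{s,\Phi}\le E_t$, Lemma \ref{base} gives $\|u\|_W\ls\|u\|_{\vec E}$.

Now let $u\in W$. For $Q\in\D_k$, put $B_Q\equiv B(z_Q,2^{-k+2})$, let $c_Q$ minimize $\|u-c\|_{\delta,B_Q}$, and set $a_Q\equiv2^{ks}\|u-c_Q\|_{\delta,B_Q}$. Then $a_k\ls I_t^{s,\delta}(u)$ for $2^{-k+3}\le t\le2^{-k+4}$, so $\|a\|_Y\ls\|u\|_W$.

If $Q'\in\D_k\cup\D_{k+1}$ lies in $B_Q$, averaging over $Q'$ gives $|c_Q-c_{Q'}|\ls2^{-ks}(a_Q+a_{Q'})$. Let $Q_j(x)$ be the cube of $\D_j$ containing $x$. By Lebesgue's differentiation theorem,
$$|c_{Q_j(x)}-u(x)|\ls\|u-u(x)\|_{\delta,B(x,2^{-j+3})}\to0\qquad(j\to\infty)$$
for almost every $x$. If $d(x,y)<2^{-k}$, then $Q_k(y)\subset B_{Q_k(x)}$. Telescoping, we obtain, outside a null set,
$$|u(x)-u(y)|\ls2^{-ks}[\Sigma_ka(x)+\Sigma_ka(y)]\qquad(d(x,y)<2^{-k}).$$
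Set $f_k\equiv\Sigma_ka+(H_\Phi a)_k^*$. For $2^{-k-1}<t\le2^{-k}$, covering $B(x,t)$ by cubes of $\D_k$ gives
$$I_t^{s,\Phi}(u)\le C_t^{s,\Phi}(u)\ls f_k,\qquad S_t^{s,\epsilon,\Phi}(u)\ls\sum_{N\ge0}2^{-N(s-\epsilon)}f_{k+N}.$$
By (Y1), (Y3), (Y4) and \eqref{star}, $\|u\|_{\vec E}\ls\|a\|_Y+\|H_\Phi a\|_Y\ls\|u\|_W$.
\end{proof}

\begin{lem}\label{nec}
Let $s\in(0,1)$. If $\|u\|_{\vec I^{s,\Phi}}\ls\|u\|_W$ for all bounded $u\in W$, then $H_\Phi$ is bounded. If $\|u\|_{\vec A^{s,\sigma}}\ls\|u\|_W$ for all such $u$, then $H_{\max\{\sigma,1\}}$ is bounded.
\end{lem}

\begin{proof}
By monotone convergence, it is enough to consider $a$ with finitely many $a_Q\ne0$. Define
$$u_j\equiv2^{-js}\sum_{Q\in\D_j}a_Q\big(1-2^j\operatorname{dist}(\cdot,Q)\big)_+,\qquad u\equiv\sum_ju_j.$$
Then $2^{-js}a_j\le u_j\ls2^{-js}a_j^*$, and $|u_j(x)-u_j(y)|\ls2^{j(1-s)}d(x,y)a_j^*(x)$ when $d(x,y)<2^{-j}$. Put
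$$w_k\equiv\sum_{j\ge k}u_j,\qquad v_k\equiv u-w_k,\qquad g_k\equiv\sum_j2^{-|j-k|\min\{s,1-s\}}a_j^*.$$
Summing over $j$, we get
\begin{equation}\label{split}
\Sigma_ka\le2^{ks}w_k\ls g_k,\qquad\sup_{y\in B(x,2^{-k+1})}2^{ks}|v_k(y)-v_k(x)|\ls g_k(x).
\end{equation}
So a constant multiple of $\vec g$ lies in $\mathbb D^s(u)$. By Lemma \ref{base}, (Y1), (Y3), \eqref{star} and \eqref{carl}, we have $\|u\|_W\ls\|\vec g\|_Y\ls\|a\|_Y$.

Let $B=B(x,t)$ with $2^{-k}\le t\le2^{-k+1}$, and take $\delta$ as in the previous proof. Every $c\in\R$ satisfies
\begin{equation}\label{const}
|c|\ls\|w_k-c\|_{\delta,B}+\|w_k\|_{\delta,B}.
\end{equation}
Hence $\|w_k\|_{\Phi,B}\ls\inf_c\|w_k-c\|_{\Phi,B}+\|w_k\|_{\delta,B}$. Since $Q_k(x)\subset B$, \eqref{split} yields
$$(H_\Phi a)_k(x)\ls I_t^{s,\Phi}(u)(x)+g_k(x)+\|g_k\|_{\delta,B(x,2^{-k+1})}.$$
The first assertion now follows from (Y2) and (Y4).

As $I_t^{s,\sigma}\le A_t^{s,\sigma}$, this also proves the second assertion for $\sigma\ge1$. For $\sigma<1$, use \eqref{const} with $\delta\le\sigma$ and $c=(w_k)_B=\|w_k\|_{1,B}$. Together with \eqref{split} it gives
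$$(H_1a)_k(x)\ls A_t^{s,\sigma}(u)(x)+g_k(x)+\|g_k\|_{\delta,B(x,2^{-k+1})},$$
and we conclude in the same way.
\end{proof}

Fix $\sigma\in(0,\infty)$ and define $(Ta)_R\equiv\|a_{k+1}\|_{\sigma,R}$ for $R\in\D_k$. The iterates are $(T^Na)_R=\|a_{k+N}\|_{\sigma,R}$. Since $\sup_Ra_{k+N}\le D_N^{1/\delta}\|a_{k+N}\|_{\delta,R}$, we have $(T^Na)_R\le D_N^{1/\delta-1/\sigma}\|a_{k+N}\|_{\delta,R}$ for $\delta<\sigma$. If $\delta$ is also allowed in (Y2), this proves the upper bound in
\begin{equation}\label{crude}
D_N^{(1/p-1/\sigma)_+}\ls\|T^N\|\ls D_N^{1/\delta-1/\sigma}.
\end{equation}
For the lower bound, test with sequences whose only nonzero term is $a_{k+N}=\chi_R$, or $a_{k+N}=\chi_Q$ with $Q\in\ch_N(R)$. By submultiplicativity,
$$\theta\equiv\lim_{N\to\infty}\frac{\log_2\|T^N\|}N=\inf_{N\ge1}\frac{\log_2\|T^N\|}N\in[0,\infty).$$
The next lemma is what excludes the critical exponent on every space.

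\begin{lem}\label{spec}
$H_\sigma$ is bounded if and only if $s>\theta$.
\end{lem}

\begin{proof}
With $\rho=\min\{1,\sigma,p,q\}$, we have $(H_\sigma a)^\rho\le\sum_N(2^{-Ns}T^Na)^\rho$. By (Y1), $H_\sigma$ is bounded if $s>\theta$.

For the converse we apply $H_\sigma$ twice. Since $H_\sigma a\ge2^{-js}T^ja$ for all $j\ge0$,
$$(H_\sigma H_\sigma a)_R\ge2^{-Ns}\Big\|\sum_{M=0}^N(T^{N-M}a)_{k+M}\Big\|_{\sigma,R}\qquad(R\in\D_k).$$
Each of the $N+1$ summands has $\|\cdot\|_{\sigma,R}$ equal to $(T^Na)_R$. With $\bar\sigma=\max\{\sigma,1\}$, the functional $\|\cdot\|_{\sigma,R}^{\bar\sigma}$ is superadditive on nonnegative functions. Therefore
$$(N+1)^{1/\bar\sigma}2^{-Ns}\|T^N\|\le\|H_\sigma\|^2.$$
If $H_\sigma$ is bounded, then $\|T^N\|<2^{Ns}$ for some $N\ge1$, and so $\theta<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $Y=\ell^q(L^p)$, we may let $\delta\uparrow\min\{p,\sigma\}$ in \eqref{crude}. This gives $\theta=n_\mu(1/p-1/\sigma)_+$. Since $I^{s,\sigma}_t\le E_t$, part (i) follows from Lemmas \ref{suff}, \ref{nec} and \ref{spec}. Part (ii) follows from the same lemmas and $I_t^{s,\sigma}\le A_t^{s,\sigma}\le2I_t^{s,\max\{\sigma,1\}}$. The assumption $s<1$ was needed only in Lemma \ref{nec}.
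\end{proof}

For Theorem \ref{t2} we need a maximal inequality along chains. For a nonnegative function $b$ on the set of all cubes, put
$$[b]\equiv\Big\|\Big\{\Big(\sum_{Q\in\D_k}b_Q^p\Big)^{1/p}\Big\}_k\Big\|_{\ell^q},\qquad
(\mathcal Pb)_R\equiv\sup\frac1{N+1}\sum_{j=0}^Nb_{R_j},$$
where the supremum is over all chains $R_0,\dots,R_N$ from $R$.

\begin{lem}\label{path}
If $p,q\in(1,\infty)$, then $[\mathcal Pb]\ls[b]$.
\end{lem}

\begin{proof}
We may assume that $b$ has finite support, so that $\{\mathcal Pb>\lambda\}$ is finite for $\lambda>0$. Go through this set in order of increasing generation. Whenever a cube $R$ is not on a chain already selected, select a chain from $R$ on which the mean of $b$ exceeds $\lambda$. The selected chains cover the set. They are pairwise disjoint, because a chain that contains some $Q\preceq R$ and starts in a generation no later than that of $R$ must contain $R$.

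Let $\tau\in(1,\infty)$ and let $w$ be a Muckenhoupt $A_\tau$ weight on $\R$. Give each $Q\in\D_k$ the mass $\widetilde w(Q)\equiv\int_k^{k+1}w$. A selected chain $\Gamma$ has one cube in each generation of an interval of integers. H\"older's inequality and the $A_\tau$ condition on the corresponding real interval give
$$\widetilde w(\Gamma)\le[w]_{A_\tau}\lambda^{-\tau}\sum_{Q\in\Gamma}b_Q^\tau\,\widetilde w(Q).$$
Summing over $\Gamma$ shows that $\mathcal P$ is of weak type $(\tau,\tau)$ with respect to $\widetilde w$.

Every $w\in A_p$ lies in $A_\tau$ for some $\tau\in(1,p)$, and $\mathcal P$ is bounded on $\ell^\infty$. By interpolation, $\mathcal P$ is bounded on $\ell^p(\widetilde w)$. In other words, the step functions $G(t)\equiv\|\mathcal Pb\|_{\ell^p(\D_{\lfloor t\rfloor})}$ and $g(t)\equiv\|b\|_{\ell^p(\D_{\lfloor t\rfloor})}$ satisfy $\int G^pw\le C\int g^pw$ for all $w\in A_p(\R)$, with $C$ controlled by $p$ and $[w]_{A_p}$. Rubio de Francia's extrapolation theorem for pairs of functions \cite{cmp} states that such inequalities imply $\|G\|_{L^q(\R)}\ls\|g\|_{L^q(\R)}$ for all $q\in(1,\infty)$. This is the assertion.
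\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemmas \ref{suff} and \ref{nec}, the question is whether $H_\Phi$ is bounded on $Y=\ell^q(L^p)$. Put $\gamma\equiv n/p-s\ge0$, $r\equiv\min\{p,q\}$ and $\rho\equiv\min\{1,r\}$. Given an adapted $a$, set
$$b_Q\equiv\mu(Q)^{1/p}a_Q,\qquad\beta_j(R)\equiv\Big(\sum_{Q\in\ch_j(R)}b_Q^p\Big)^{1/p},$$
so that $[\beta_j]=[b]=\|a\|_Y$. On $R\in\D_k$, write $F_R\equiv\mu(R)^{1/p}\Sigma_ka=\sum_{j\ge0}F_{R,j}$, where
\begin{equation}\label{Fj}
F_{R,j}=2^{-js}\Big(\frac{\mu(R)}{\mu(Q)}\Big)^{1/p}b_Q\ls2^{j\gamma}b_Q\quad\text{on }Q\in\ch_j(R).
\end{equation}
Then $\|F_{R,j}\|_{p,R}=2^{-js}\beta_j(R)$ and $\|H_\Phi a\|_Y=[R\mapsto\|F_R\|_{\Phi,R}]$.

\smallskip
{\it Proof of (i) in the first and third cases of \eqref{condO}.} Define
$$V_N\equiv C\Big(\sum_{j\le N}2^{-(N-j)\gamma}\beta_j+\sum_{j>N}2^{-(j-N)s/2}\beta_j\Big).$$
Estimate $\sum_{j\le N}F_{R,j}$ by \eqref{Fj}, and apply Chebyshev's inequality to the remainder, for which
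$$\Big\|\sum_{j>N}F_{R,j}\Big\|_{p,R}\ls2^{-Ns}\sum_{j>N}2^{-(j-N)s/2}\beta_j(R).$$
For $C$ large enough, this gives
\begin{equation}\label{distr}
\mu(\{x\in R:F_R(x)>2^{N\gamma}V_N(R)\})\le2^{-Nn}\mu(R).
\end{equation}
By the $\rho$-triangle inequality, $[V_N]\ls[b]$ if $\gamma>0$, and $[V_N]\ls(N+1)^{1/\rho}[b]$ if $\gamma=0$.

Take integers $0=N_0<N_1<\cdots$ and put
$$\lambda_i\equiv2^{N_{i+1}\gamma}V_{N_{i+1}}(R),\qquad x_i\equiv\frac{\lambda_i}{\Phi^{-1}(2^{N_in})}.$$
Assign to almost every point of $R$ the first $i\ge0$ with $F_R\le\lambda_i$ there. By \eqref{distr}, the points with index $i$ have measure at most $2^{-N_in}\mu(R)$. Since $\Phi(xt)\le x^p\Phi(t)$ for $x\le1$, every $L>(\sum_ix_i^p)^{1/p}$ satisfies
$$\fint_R\Phi(F_R/L)\,d\mu\le\sum_i2^{-N_in}\Phi(\lambda_i/L)\le\sum_i(x_i/L)^p\le1.$$
Thus $\|F_R\|_{\Phi,R}\le(\sum_ix_i^r)^{1/r}$, and hence
$$\|H_\Phi a\|_Y^r\le\sum_i\big(2^{(N_{i+1}-N_i)\gamma}\omega_{N_i}[V_{N_{i+1}}]\big)^r.$$
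If $\gamma>0$, the choice $N_i=i$ bounds this by $C[b]^r\sum_N\omega_N^r$. If $\gamma=0$, then $\omega_N$ is decreasing, and the choice $N_i=2^i-1$ bounds it by $C[b]^r\sum_N(N+1)^{r/\rho-1}\omega_N^r$. Here $r/\rho=1$ when $r\le1$, while $r/\rho=r=p$ when $p>1$ and $q=\infty$. This settles both cases.

\smallskip
{\it Proof of (i) in the second case.} Now $\gamma=0$ and $p,q\in(1,\infty)$. By \eqref{Fj},
$$\sum_{j\le N}F_{R,j}\le C(N+1)(\mathcal Pb)_R,\qquad\Big\|\sum_{j>N}F_{R,j}\Big\|_{p,R}\le2^{-Ns/2}\sum_{j\ge0}2^{-js/2}\beta_j(R).$$
Put $V\equiv C\mathcal Pb+\sum_j2^{-js/2}\beta_j$. Then $[V]\ls[b]$ by Lemma \ref{path}, and Chebyshev's inequality gives
$$\mu(\{x\in R:F_R(x)>(N+1)V(R)\})\le2^{-Nn/2}\mu(R)\qquad(N\ge0).$$
By \eqref{condO}, there is $c>0$ with $\Phi(c(M+1))\le2^{Mn}$ for all $M\ge0$. Taking $M=\lfloor N/4\rfloor$, we get $\Phi(c(N+1)/4)\le2^{Nn/4}$. Hence, unless $F_R=0$,
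$$\fint_R\Phi\Big(\frac{cF_R}{4V(R)}\Big)\,d\mu\le\sum_{N\ge0}2^{-(N-1)n/2}2^{Nn/4}\ls1.$$
By \eqref{gauge}, $\|F_R\|_{\Phi,R}\ls V(R)$. So $H_\Phi$ is bounded.

\smallskip
{\it Proof of (ii).} Assume that $H_\Phi$ is bounded. By Ahlfors regularity, $\mu(Q)\sim2^{-kn}$ for $Q\in\D_k$ and $k\ge0$, and $\D_k$ has arbitrarily many cubes for large $k$. Note that $\|\chi_Q\|_{\Phi,R}=1/\Phi^{-1}(\mu(R)/\mu(Q))$ for $Q\preceq R$, and that $\Phi^{-1}(Kt)\le K^{1/p}\Phi^{-1}(t)$ for $K\ge1$. For a chain $R_0,\dots,R_N$ from a cube $R$ of nonnegative generation, restricting $F_R$ to $R_N$ therefore gives
\begin{equation}\label{test}
\|F_R\|_{\Phi,R}\gs\omega_N\sum_{j=0}^N2^{-(N-j)\gamma}b_{R_j}.
\end{equation}
We apply this with $b$ the indicator of four families of cubes. Below, $L\ge1$ is an arbitrary integer, and $k\ge0$ is so large that $\D_k$ has at least $2L$ cubes.

(a) Take one cube of $\D_L$. Then $[b]=1$, and \eqref{test} for its ancestors gives $\|\{\omega_N\}_{N\le L}\|_{\ell^q}\ls1$.

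(b) Take $Q_j\in\D_{k+j}$, $1\le j\le2L$, with distinct ancestors in $\D_k$. Then $[b]=(2L)^{1/q}$. For $1\le i\le L$, the cubes $Q_i,\dots,Q_{i+L}$ have distinct ancestors in $\D_{k+i}$, so $\|(H_\Phi a)_{k+i}\|_{L^p}^p\gs\sum_{N\le L}\omega_N^p$. Hence $\sum_{N\le L}\omega_N^p\ls1$. Together with (a), this gives the first line of \eqref{condO}.

(c) Let $\gamma=0$, and take a chain of $2L$ cubes starting in $\D_0$. Then $[b]=(2L)^{1/q}$, and $\|F_R\|_{\Phi,R}\gs L\omega_L$ for each of the first $L$ cubes. Hence $L\omega_L\ls1$, which is the second line.

(d) Let $\gamma=0$ and $q=\infty$. Choose distinct $R^1,\dots,R^L\in\D_k$ and, on a chain from $R^i$, take the cubes $R^i_j$ with $2^{i-1}<j\le2^i$. Each generation is used at most once, so $[b]=1$. Since $\|F_{R^i}\|_{\Phi,R^i}\gs2^i\omega_{2^i}$, we get $\sum_{i\le L}(2^i\omega_{2^i})^p\ls1$. As $\omega_N$ is decreasing, the third line follows.
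\end{proof}

\begin{rem}\label{r2}
The ``if'' parts of Theorem \ref{t1} for $\vec I$, $\vec S$ and $\vec A$ are contained in \cite{gkz}. On $\R^n$, characterizations by oscillations and differences with subcritical powers are classical; see \cite{se} and \cite[Section 3.5]{tr}, and \cite{hw1,hw2} for recent extensions. Necessary conditions in the Euclidean setting are studied in \cite{hs,ho}. For differences on spaces of homogeneous type, see \cite{whyy}. Theorem \ref{t1} adds to \cite{gkz} the range $\sigma>p$ for $\vec C$ and, mainly, necessity on each doubling space, critical exponent included. To our knowledge, Theorem \ref{t2} is new even on $\R^n$.

The telescoping in Lemma \ref{suff} follows \cite{kyz,gkz}. Passing to sequence spaces is the method of Frazier and Jawerth \cite{fj}; see \cite{bss} for metric spaces. Lemma \ref{spec} adapts the familiar fact that a positive operator with a bounded Neumann series has spectral radius less than one.
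\end{rem}

\section{Triebel-Lizorkin spaces}

In this section $Y=L^p(\ell^q)$, and the task is to compute $\theta$. For a family $\G$ of cubes, put
$$\Lambda(\G)\equiv\sup_P\frac1{\mu(P)}\sum_{R\in\G,\ R\preceq P}\mu(R).$$
Then $\Lambda(\G)\ge1$ unless $\G$ is empty. Let $\F_N(K)\equiv\{R:\Delta_N(R)>K\}$.

\begin{lem}\label{dim}
(i) If $m>m_\mu$, then $\Lambda(\F_N(2^{Nm}))<\infty$ for all large $N$.

(ii) If $0<m<m_\mu$, then $\Lambda(\F_N(2^{Nm}))=\infty$ for infinitely many $N$.
\end{lem}

\begin{proof}
By \eqref{cubes} and doubling, there is $C_2$ with the following two properties. Each $R\in\D_j\cap\F_N(C_2K)$ lies in $G_j(N,K)$. The set $G_j(N,C_2K)$ is covered by the balls $B(z_R,2^{-j+1})$ with $R\in\D_j\cap\F_N(K)$. Hence $m_\mu$ is the infimum of all $m>0$ such that, for some $C$, $\Lambda(\F_N(C2^{Nm}))<\infty$ for every $N$. This gives (i). It also gives (ii), since finitely many exceptional families become empty when $C$ is enlarged.
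\end{proof}

The two dimensions enter through the next lemma. It splits a chain into a first part governed by $m_\mu$ and a second part governed by $n_\mu$.

\begin{lem}\label{two}
Let $n>n_\mu$ and $m>m_\mu$. Let $N,K\ge1$, let $\G$ be a nonempty family of cubes with $\Delta_N(R)\ge K$ for all $R\in\G$, and put $L\equiv\min\{K,\Lambda(\G)\}$. Then there is $M\in\{0,\dots,N\}$ such that
$$L\ls N2^{Mm}\quad\text{and}\quad K/L\ls2^{(N-M)n},$$
with constants independent of $N$, $K$ and $\G$.
\end{lem}

\begin{proof}
By Lemma \ref{dim}, fix $N_0$ and a finite $\Lambda_0\ge1$ such that $\mathcal B\equiv\F_{N_0}(2^{N_0m})$ satisfies $\Lambda(\mathcal B)\le\Lambda_0$. Put $L'\equiv L/(2N\Lambda_0)$. For each $R\in\G$, choose a chain $R_0,\dots,R_N$ from $R$ with $\mu(R)\ge K\mu(R_N)$. Let $M(R)$ be the first index $j$ with $\mu(R)\ge L'\mu(R_j)$.

Suppose that for every $R\in\G$ there were $j<M(R)$ with $R_j\in\mathcal B$. Then $\mu(R)<L'\mu(R_j)$, and each cube of $\mathcal B$ arises in this way from at most $N$ cubes $R$. This would give $\Lambda(\G)\le L'N\Lambda_0=L/2$, which is false.

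So there is $R\in\G$ such that $R_j\notin\mathcal B$ for all $j<M\equiv M(R)$. Cutting $R_0,\dots,R_M$ into blocks of at most $N_0$ steps, we get
$$L'\le\mu(R)/\mu(R_M)\le2^{(M+N_0)m}.$$
This is the first estimate. By the minimality of $M$, $\mu(R)/\mu(R_M)\le\max\{1,D_1L'\}\le D_1L$. Hence $K\le D_1LD_{N-M}$, which is the second.
\end{proof}

\begin{lem}\label{upper}
If $q<p$, then $\theta\le\max\{0,\,n_\mu(1/p-1/\sigma),\,m_\mu(1/q-1/\sigma)\}$.
\end{lem}

\begin{proof}
Fix $N\ge1$ and an adapted $a$. For $R\in\D_k$, let $c_R$ maximize $c^\sigma\mu(R\cap\{a_{k+N}\ge c\})$ among the finitely many values $c$ of $a_{k+N}$ on $R$. Put $E_R\equiv R\cap\{a_{k+N}\ge c_R\}$ and $\Theta_R\equiv c_R^\sigma\mu(E_R)/\mu(R)$. The decreasing rearrangement of $a_{k+N}^\sigma$ on $R$, with respect to $\mu/\mu(R)$, is at most $\Theta_R/\max\{t,1/D_N\}$ at $t\in(0,1)$. Integrating, we get
\begin{equation}\label{level}
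(T^Na)_R^\sigma\le(1+\log D_N)\Theta_R\ls Nc_R^\sigma\,\mu(E_R)/\mu(R).
\end{equation}
For $K=1,2,4,\dots$, let $\G_K\equiv\{R:K\le\mu(R)/\mu(E_R)<2K\}$. Since $E_R$ contains a cube of $\ch_N(R)$, we have $\Delta_N(R)\ge K$ on $\G_K$. In particular, at most $CN$ of these families are nonempty. Fix one of them, and write $\G=\G_K$ and $L=\min\{K,\Lambda(\G)\}$. Let $c^\G$ be the adapted sequence equal to $c_R$ for $R\in\G$ and to $0$ otherwise. We claim that
\begin{equation}\label{claim}
\|c^\G\|_Y\ls K^{1/p}L^{1/q-1/p}\|a\|_Y.
\end{equation}

Suppose first that $p<\infty$. Let $\tau=p/q$, and let $h\ge0$ have norm one in $L^{\tau'}$, where $\tau'$ is the conjugate exponent. By duality, $\|c^\G\|_Y^q$ is the supremum over such $h$ of $J\equiv\sum_{R\in\G}c_R^qh_R\,\mu(R)$. With $\mathcal M$ the dyadic maximal operator,
$$J\le2K\sum_{R\in\G}\int_{E_R}c_R^q\,\mathcal Mh\,d\mu\le2K\int\sum_ka_k^q\,\mathcal Mh\,d\mu\ls K\|a\|_Y^q.$$
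Next, $\sum_{R\in\G}c_R^p\mu(R)\le2K\int\sum_ka_k^p\,d\mu\le2K\|a\|_Y^p$. The dyadic Carleson embedding theorem states that $\sum_{R\in\G}h_R^{\tau'}\mu(R)\le\Lambda(\G)\int(\mathcal Mh)^{\tau'}d\mu$. So H\"older's inequality also gives
$$J\ls K^{1/\tau}\Lambda(\G)^{1/\tau'}\|a\|_Y^q.$$
These two bounds prove \eqref{claim}. If $p=\infty$, we use \eqref{carl}. The sum $\sum_{R\in\G,\,R\preceq P}c_R^q\mu(R)$ is at most $2K\sum_{Q\preceq P}a_Q^q\mu(Q)$, and also at most $\Lambda(\G)\mu(P)\sup_Qa_Q^q$. Again \eqref{claim} follows.

Now take $n>n_\mu$ and $m>m_\mu$, and put $\theta'\equiv\max\{0,n(1/p-1/\sigma),m(1/q-1/\sigma)\}$. Since $1\le L\le K$, Lemma \ref{two} gives
$$K^{1/p-1/\sigma}L^{1/q-1/p}=(K/L)^{1/p-1/\sigma}L^{1/q-1/\sigma}\ls N^{1/q}2^{(N-M)\theta'}2^{M\theta'}.$$
Combine this with \eqref{level} and \eqref{claim}, and sum over $K$ by (Y1). We obtain $\|T^N\|\ls N^C2^{N\theta'}$, so $\theta\le\theta'$. It remains to let $n\downarrow n_\mu$ and $m\downarrow m_\mu$.
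\end{proof}

\begin{lem}\label{lower}
If $q<p$, then $\theta\ge m_\mu(1/q-1/\sigma)$.
\end{lem}

\begin{proof}
Since $\theta\ge0$, we may assume that $m_\mu>0$. Let $0<m<m_\mu$. By Lemma \ref{dim}, there are arbitrarily large $N$ such that $\Lambda(\F_N(K))=\infty$ for $K\equiv2^{Nm}$. Adding one cube to a family increases $\Lambda$ by at most $1$, so there is a finite $\G\subset\F_N(K)$ with $K<\Lambda(\G)\le2K$. After discarding some cubes, we may assume that there is a cube $P$ with $R\preceq P$ for all $R\in\G$ and
\begin{equation}\label{pack}
K\mu(P)<\sum_{R\in\G}\mu(R)\le2K\mu(P).
\end{equation}
For $R\in\G$, follow a chain from $R$ to a cube of $\ch_N(R)$ of least measure. Let $E_R$ be its first cube with $\mu(R)/\mu(E_R)>K$. Then also $\mu(R)/\mu(E_R)\le D_1K$. Put
$$h_k\equiv\sum_{R\in\G\cap\D_k}\chi_{E_R},\qquad a_{k+N}\equiv h_k,\qquad h\equiv\sum_kh_k=\sum_ka_k^q.$$
The sequence $a$ is adapted, and $(T^Na)_R\ge(D_1K)^{-1/\sigma}$ for $R\in\G$. By \eqref{pack}, the mean of $\sum_{R\in\G}\chi_R$ over $P$ exceeds $K$. So H\"older's inequality, or \eqref{carl} if $p=\infty$, gives
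\begin{equation}\label{big}
\|T^Na\|_Y\gs K^{1/q-1/\sigma}\mu(P)^{1/p}.
\end{equation}

On the other hand, $\int h\,d\mu\le2\mu(P)$, and every $Q\in\D_{k+N}$ satisfies
\begin{equation}\label{cond}
\fint_Q\sum_{j\ge k}h_j\,d\mu\le N+\frac1{K\mu(Q)}\sum_{R\in\G,\ R\preceq Q}\mu(R)\le N+2.
\end{equation}
If $p=\infty$, this says that $\|a\|_Y^q\ls N$. If $p<\infty$, fix an integer $l\ge p/q$. For $k_1\le\dots\le k_{l-1}$, the product $h_{k_1}\cdots h_{k_{l-1}}$ is constant on the cubes of $\D_{k_{l-1}+N}$. Since $h$ is integer-valued, repeated use of \eqref{cond} gives
\begin{align*}
\|a\|_Y^p\le\int h^l\,d\mu&\le l!\sum_{k_1\le\dots\le k_l}\int h_{k_1}\cdots h_{k_l}\,d\mu\\
&\le l!\,(N+2)^{l-1}\int h\,d\mu.
\end{align*}
In both cases $\|a\|_Y\ls N^C\mu(P)^{1/p}$. By \eqref{big}, $\|T^N\|\gs N^{-C}2^{Nm(1/q-1/\sigma)}$ for infinitely many $N$. Hence $\theta\ge m(1/q-1/\sigma)$, and we let $m\uparrow m_\mu$.
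\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We claim that
$$\theta=\max\Big\{0,\ n_\mu\Big(\frac1p-\frac1\sigma\Big),\ m_\mu\Big(\frac1q-\frac1\sigma\Big)\Big\}.$$
If $p\le q$, the last entry is redundant because $m_\mu\le n_\mu$, and the claim follows by letting $\delta\uparrow\min\{p,\sigma\}$ in \eqref{crude}. If $q<p$, it follows from the lower bound in \eqref{crude} and Lemmas \ref{upper} and \ref{lower}. Now apply Lemmas \ref{suff}, \ref{nec} and \ref{spec} as in the proof of Theorem \ref{t1}.
\end{proof}

\begin{rem}\label{r3}
For Lebesgue measure on $\R^n$, \eqref{condF} becomes the classical condition of \cite[Theorem 3.5.1]{tr}. In that setting, Christ and Seeger \cite{cs} used a random construction to show that a restriction involving $q$ is needed; see also \cite{ho}. Lemma \ref{lower} borrows their idea of superposing sparse bumps at many scales, with a packing condition in place of independence. We do not know of an earlier appearance of $m_\mu$, or of an exact range for general doubling measures.
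\end{rem}

\section{Computing the two dimensions}

\begin{thm}\label{t4}
(i) If $\X$ is Ahlfors $n$-regular, then $m_\mu=n_\mu=n$.

(ii) If $\X=\R^\nu$ and $d\mu=w\,dx$ with $w$ a Muckenhoupt $A_\infty$ weight, then $m_\mu=\nu$. Thus \eqref{condF} reads $s>n_\mu(1/p-1/\sigma)$ and $s>\nu(1/q-1/\sigma)$.
\end{thm}

\begin{proof}
(i) Clearly $m_\mu\le n_\mu\le n$. If $m<n$ and $N$ is large, then $\F_N(2^{Nm})$ contains all cubes of nonnegative generation, so $\Lambda(\F_N(2^{Nm}))=\infty$. By Lemma \ref{dim}(i), $m\le m_\mu$.

(ii) Lemma \ref{dim} holds for any system satisfying \eqref{cubes}, so we may use the standard dyadic cubes with shifted indices. Every $R$ has $2^{N\nu}$ cubes in $\ch_N(R)$. Hence $\Delta_N(R)\ge2^{N\nu}$, and $m_\mu\ge\nu$ as in (i). By Lemma \ref{dim}(ii), it remains to show that $\Lambda(\F_N(2^{N\nu+1}))<\infty$ for each $N$.

Let $\langle w\rangle_Q$ be the Lebesgue mean of $w$ over $Q$, and let $w_k$ equal $\langle w\rangle_Q$ on each $Q\in\D_k$. Fix $P\in\D_{k_0}$ and, for $k\ge k_0$, put $e_k\equiv\int_Pw_k\log(w_k/\langle w\rangle_P)\,dx$. By Jensen's inequality and the reverse H\"older inequality for $w$,
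$$0\le e_k\le\int_Pw\log(w/\langle w\rangle_P)\,dx\ls\mu(P).$$
With $\psi(t)\equiv t\log t-t+1\ge0$, we have
$$e_{k+N}-e_k=\sum_{R\in\D_k,\ R\preceq P}\langle w\rangle_R\int_R\psi\big(w_{k+N}/\langle w\rangle_R\big)\,dx.$$
If $R\in\F_N(2^{N\nu+1})$, then $\langle w\rangle_Q<\langle w\rangle_R/2$ for some $Q\in\ch_N(R)$. The term of such an $R$ is therefore at least $\psi(1/2)2^{-N\nu}\mu(R)$. Since $\sum_{k\ge k_0}(e_{k+N}-e_k)\le N\sup_ke_k$, we conclude that $\Lambda(\F_N(2^{N\nu+1}))\ls N2^{N\nu}$.
\end{proof}

\begin{rem}
The entropy argument above is a standard route to summation conditions for $A_\infty$ weights; compare \cite{bu}. For $w(x)=|x|^\alpha$ with $\alpha\ge0$, we have $\mu(B(x,r))\sim r^\nu(|x|+r)^\alpha$, so $n_\mu=\nu+\alpha$ while $m_\mu=\nu$. For instance, take $\nu=1$, $\alpha=9$, $s=1/2$, $p=20$ and $q=2$. Then \cite[Theorem 3.1]{gkz} covers only $\sigma<20/9$, whereas Theorem \ref{t3} covers every $\sigma<\infty$.
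\end{rem}

\begin{rem}
The necessity statements do not extend to $s=1$. Let $1<p<n$ and $q<\infty$. By \cite[Theorems 1.2 and 4.1]{gkz}, $\dot B^1_{p,q}(\R^n)$ and $\dot M^1_{p,q}(\R^n)$ contain only constants. By Lemma \ref{base}, every $\sigma$ and every gauge then characterize them. There is also a nontrivial example. The space $\dot B^1_{p,\infty}(\R^n)=\dot W^{1,p}(\R^n)$ is characterized by $\vec I^{1,\sigma}$ at the critical exponent $\sigma=np/(n-p)$, by the Sobolev-Poincar\'e inequality and Fubini's theorem.
\end{rem}

\end{document}
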